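\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\BOX}{Box}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\age}{age}

\begin{document}

\title{Half-Open Cones for Lawrence Polytopes and Cells for Hypertoric Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stapledon's theorem that the orbifold Betti numbers of a hypertoric variety, and of the ambient Lawrence toric variety, are the coefficients of the Ehrhart $\delta$-polynomial of the Lawrence polytope. We order the vertices of the hyperplane arrangement by a weighted sum of their distances to the hyperplanes. This order cuts the cone over the polytope into half-open cones and cuts both inertia orbifolds into cells, and the three resulting counts agree term by term. The same order yields Stapledon's explicit formulas for the $\delta$-polynomial.
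\end{abstract}

\maketitle

\section{Introduction}

Hypertoric varieties, which go back to Bielawski and Dancer \cite{BD}, were realized by Hausel and Sturmfels \cite{HS} as complete intersections in Lawrence toric varieties. Their orbifold cohomology rings were computed by Jiang and Tseng \cite{JTOrbifold} and by Goldin and Harada \cite{GH}. Stapledon \cite{StaLawrence} discovered that their orbifold Betti numbers count lattice points in Lawrence polytopes. We will derive his theorem from the definitions and one elementary lemma about a convex function.

Fix non-zero vectors $\mathcal{B} = \{b_{1}, \ldots, b_{n}\}$ generating a lattice $N$ of rank $d$, and put $M_{\mathbb{R}} = \Hom(N, \mathbb{R})$. Real numbers $r_{1}, \ldots, r_{n}$ give affine functions $\ell_{i}(u) = \langle u, b_{i} \rangle - r_{i}$ on $M_{\mathbb{R}}$ and an arrangement $\mathcal{H}$ of hyperplanes $H_{i} = \{ \ell_{i} = 0 \}$. We assume that $\mathcal{H}$ is \emph{simple}, meaning that $H_{F} = \bigcap_{i \in F} H_{i}$ has codimension $|F|$ whenever it is non-empty. Thus $H_{F} \neq \emptyset$ exactly when $F \subseteq \{1, \ldots, n\}$ is \emph{independent}, that is, when the vectors $b_{i}$, $i \in F$, are linearly independent. These data determine a Lawrence toric variety $X_{\mathcal{H}}$ and a hypertoric variety $\mathcal{M}_{\mathcal{H}} \subseteq X_{\mathcal{H}}$. Both are complex orbifolds, and we recall their definitions in Section \ref{cells}.

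Let $\Lambda = N \times \mathbb{Z}^{n}$, and let $e_{1}, \ldots, e_{n}$ be the standard basis of $\mathbb{Z}^{n}$. The \emph{Lawrence polytope} $P_{\mathcal{B}}$ is the convex hull of the points $(b_{i}, e_{i})$ and $(0, e_{i})$. It has dimension $n + d - 1$, and its \emph{Ehrhart $\delta$-polynomial} is
\[
\delta_{\mathcal{B}}(t) = \sum_{i} \delta_{i} t^{i} = (1 - t)^{n + d} \sum_{m \geq 0} \#(mP_{\mathcal{B}} \cap \Lambda) \, t^{m}.
\]

\begin{theorem}\cite[Theorem 1.3]{StaLawrence}\label{main}
The orbifold cohomology of $X_{\mathcal{H}}$ and of $\mathcal{M}_{\mathcal{H}}$ is concentrated in even integer degrees, and
\[
\delta_{\mathcal{B}}(t) = \sum_{i} \dim_{\mathbb{Q}} H^{2i}_{\orb}(X_{\mathcal{H}}, \mathbb{Q}) \, t^{i} = \sum_{i} \dim_{\mathbb{Q}} H^{2i}_{\orb}(\mathcal{M}_{\mathcal{H}}, \mathbb{Q}) \, t^{i}.
\]
\end{theorem}

The original proof combines two theorems. The first \cite[Theorem 4.6]{StaWeighted} treats toric orbifolds. It uses the description of their twisted sectors by Borisov, Chen and Smith \cite{BCS}, the Betti numbers of each sector, and a local formula for $\delta$-polynomials. The second \cite[Theorem 3.10]{JTNote} identifies the orbifold cohomology rings of $X_{\mathcal{H}}$ and $\mathcal{M}_{\mathcal{H}}$. It does so by comparing their twisted sectors and using the presentations of cohomology rings in \cite{HS}.

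We use neither theorem, and we never need to identify a twisted sector. Instead we order the vertices of $\mathcal{H}$ by the values of
\begin{equation}\label{f}
f(u) = c_{1} |\ell_{1}(u)| + \cdots + c_{n} |\ell_{n}(u)|,
\end{equation}
for generic $c_{i} > 0$. Each vertex gives a simplicial cone and an affine chart. If we add these in order, then the new part of each cone is a half-open cone, and the new part of each chart is a coordinate subspace modulo a finite group. Both are described by the same set of coordinates, and Theorem \ref{main} follows by counting.

The order also gives explicit formulas. For an independent set $F$, let $\BOX(F)$ be the set of sums $\sum_{j \in F} \alpha_{j} b_{j}$ with $0 < \alpha_{j} < 1$, so that $\BOX(\emptyset) = \{0\}$. A \emph{cell} of $\mathcal{H}$ is a non-empty set obtained by prescribing a sign $+$, $0$ or $-$ for each $\ell_{i}$. Put
\[
h_{F}(t) = \sum_{I \supseteq F} t^{|I| - |F|} (1 - t)^{d - |I|}, \qquad h^{\bd}_{F}(t) = \sum_{C \subseteq H_{F}} (t - 1)^{\dim C},
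\]
where $I$ runs over independent sets and $C$ over bounded cells. Let $R_{F}$ be the number of bounded cells of dimension $d - |F|$ in $H_{F}$, and let $V_{F}$ be the number of vertices in $H_{F}$. Write $b_{i}$ as $a_{i}$ times a primitive vector, with $a_{i} > 0$.

\begin{theorem}\cite[Theorem 1.6]{StaLawrence}\label{formula}
With $F$ running over the independent sets,
\[
\delta_{\mathcal{B}}(t) = \sum_{F} \#(\BOX(F) \cap N) \, t^{|F|} h_{F}(t) = \sum_{F} \#(\BOX(F) \cap N) \, t^{|F|} h^{\bd}_{F}(t).
\]
Consequently $\delta_{0} = 1$, $\delta_{1} = \sum_{i} a_{i} - d$, $\delta_{d} = \sum_{F} \#(\BOX(F) \cap N) R_{F}$, and $\delta_{i} = 0$ for $i > d$. The volume of $P_{\mathcal{B}}$, multiplied by $(n + d - 1)!$, is $\sum_{F} \#(\BOX(F) \cap N) V_{F}$.
\end{theorem}

Our methods have well-known precedents. Half-open simplicial cones are a standard tool in Ehrhart theory; see Stanley \cite{Stanley} and K\"oppe and Verdoolaege \cite{KV}. Cell decompositions of toric varieties coming from an order on the maximal cones are explained in \cite[Section 5.2]{Fulton}. For semi-projective toric varieties they appear in \cite[Section 2]{HS}, in the form of Bia\l ynicki-Birula decompositions. Piecewise linear functions like \eqref{f} arise from moment maps of circle actions on hypertoric varieties (cf.\ \cite{HP}). Our contribution is to apply a single such order, chart by chart, to the lattice points and to both inertia orbifolds at once. The argument is additive, and does not reprove the ring isomorphism of \cite{JTNote}.

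\begin{rem}
The equality $h_{F} = h^{\bd}_{F}$ follows from work of Zaslavsky \cite{Zas}, and is reproved below. The first formula of Theorem \ref{formula} can also be approached through the Ehrhart theory of zonotopes; for the connection, see \cite{Dall} and \cite[Section 4]{BS}. That approach does not address the cohomology in Theorem \ref{main}.
\end{rem}

\begin{exa}
For a vertex $\gamma$, let $F_{\gamma} = \{ j \mid \gamma \in H_{j} \}$. Let $J_{\gamma} \subseteq F_{\gamma}$ consist of those $j$ for which $f$ decreases along an edge that starts at $\gamma$ and leaves $H_{j}$. We will see that $\gamma$ contributes $t^{|F \cup J_{\gamma}|}$ to $\delta_{\mathcal{B}}(t)$ for each $F \subseteq F_{\gamma}$ and each lattice point of $\BOX(F)$.

In \cite[Example 1.11]{StaLawrence}, the functions $\ell_{i}$ on $\mathbb{R}^{2}$ are $x$, $y$, $-2x - 2$ and $2x - y + 1$. The boxes containing a lattice point are those of $\emptyset$, $\{3\}$ and $\{2,4\}$, and each contains one. With $c = (1,3,1,1)$ we obtain
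\[
\begin{array}{c|ccccc}
F_{\gamma} & \{2,4\} & \{2,3\} & \{1,2\} & \{3,4\} & \{1,4\} \\ \hline
f(\gamma) & 3/2 & 2 & 3 & 4 & 5 \\
J_{\gamma} & \emptyset & \{3\} & \{1\} & \{3,4\} & \{1,4\} \\
\text{contribution} & 1 + t^{2} & 2t & t & 2t^{2} & t^{2}
\end{array}
\]
and the total is $\delta_{\mathcal{B}}(t) = 1 + 3t + 4t^{2}$.
\end{exa}

Section \ref{cells} recalls the two orbifolds, proves the lemma on the order, and counts cells. Section \ref{points} counts lattice points, which finishes the proof of Theorem \ref{main}, and then proves Theorem \ref{formula}. All cohomology has rational coefficients.

\section{Cells in Hypertoric Orbifolds}\label{cells}

In this section we compute the orbifold Betti numbers of $X_{\mathcal{H}}$ and $\mathcal{M}_{\mathcal{H}}$. We begin with the definitions, following \cite[Sections 4 and 6]{HS} and \cite[Section 2]{StaLawrence}.

Each element $h$ of $E = \{1, \ldots, n\} \times \{+, -\}$ labels a half-space $H_{h}$ and a primitive vector $v_{h} \in \Lambda$:
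\[
H_{i,+} = \{ \ell_{i} \geq 0 \}, \quad v_{i,+} = (0, e_{i}), \qquad H_{i,-} = \{ \ell_{i} \leq 0 \}, \quad v_{i,-} = (b_{i}, e_{i}).
\]
Call $A \subseteq E$ \emph{feasible} if $Q_{A} = \bigcap_{h \in A} H_{h}$ is non-empty. The set $Q_{A}$ is a union of closures of cells, and each such closure contains a vertex of $\mathcal{H}$ because the $b_{i}$ span $N_{\mathbb{R}}$. For a vertex $\gamma$, put
\[
F_{\gamma} = \{ j \mid \gamma \in H_{j} \}, \qquad A_{\gamma} = \{ h \in E \mid \gamma \in H_{h} \}.
\]
The feasible sets are then the subsets of the sets $A_{\gamma}$. The set $A_{\gamma}$ contains both $(j,+)$ and $(j,-)$ for each of the $d$ indices $j \in F_{\gamma}$, and exactly one of $(i,+)$, $(i,-)$ for every other $i$. Hence the $n + d$ vectors $v_{h}$, $h \in A_{\gamma}$, are a basis of $\Lambda_{\mathbb{R}}$.

The cones spanned by $\{ v_{h} \mid h \in A \}$, for $A$ feasible, form a simplicial fan whose support is the cone $\sigma$ over $P_{\mathcal{B}}$. (This is part of the construction, but we include a proof in Remark \ref{fan}.) The \emph{Lawrence toric variety} $X_{\mathcal{H}}$ is the toric variety of this fan. It has a torus orbit $O_{A}$ for each feasible set $A$, and it is covered by the orbifold charts
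\[
U_{\gamma} = \bigcup_{A \subseteq A_{\gamma}} O_{A} = \mathbb{C}^{A_{\gamma}} / G_{\gamma}, \qquad G_{\gamma} = \Lambda \Big/ \sum_{h \in A_{\gamma}} \mathbb{Z} v_{h}.
\]
Each $g \in G_{\gamma}$ has a unique representative $\sum_{h \in A_{\gamma}} g_{h} v_{h}$ with $0 \leq g_{h} < 1$, and $g$ multiplies the coordinate $x_{h}$ by $\exp(2 \pi \sqrt{-1} \, g_{h})$. In this chart, $O_{A}$ is the locus where the vanishing coordinates are exactly the $x_{h}$ with $h \in A$ \cite[Sections 2.2 and 3.1]{Fulton}.

The coefficient of $e_{i}$ is a linear form on $\Lambda$ that is non-negative on $\sigma$, so it defines a regular function $m_{i}$ on $X_{\mathcal{H}}$. On $U_{\gamma}$ it is $x_{i,+} x_{i,-}$ if $i \in F_{\gamma}$, and otherwise it is whichever one of $x_{i,+}$, $x_{i,-}$ is present. The \emph{hypertoric variety} $\mathcal{M}_{\mathcal{H}}$ is cut out by the equations $\sum_{i} \lambda_{i} m_{i} = 0$, one for each linear relation $\sum_{i} \lambda_{i} b_{i} = 0$. Its orbifold structure is induced by the charts $U_{\gamma}$.

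Finally, we recall the orbifold cohomology of Chen and Ruan \cite{CR}. Over a chart $V/G$ of an orbifold $Y$, with $G$ a finite abelian group acting linearly on $V$, the \emph{inertia orbifold} $I(Y) \to Y$ is $\coprod_{g \in G} V^{g}/G$. If $g$ has eigenvalues $\exp(2 \pi \sqrt{-1} \, \theta_{k})$ with $0 \leq \theta_{k} < 1$, then the connected component $Z$ of $I(Y)$ containing $V^{g}/G$ has $\age(Z) = \sum_{k} \theta_{k}$. By definition,
\[
H^{i}_{\orb}(Y) = \bigoplus_{Z} H^{i - 2 \age(Z)}(Z).
\]

The whole proof rests on the following lemma.

\begin{lemma}\label{order}
There are a total order on the vertices of $\mathcal{H}$ and subsets $D_{\gamma} \subseteq F_{\gamma} \times \{+,-\}$ such that, for every $A \subseteq E$,
\[
\gamma \text{ is the first vertex in } Q_{A} \iff D_{\gamma} \subseteq A \subseteq A_{\gamma}.
\]
\end{lemma}

\begin{proof}
For distinct vertices $\gamma$ and $\gamma'$, some $H_{i}$ contains one and not the other, so $f(\gamma) - f(\gamma')$ is a non-zero linear form in the weights $c_{i}$ of \eqref{f}. Choose positive weights for which none of these forms vanishes, and order the vertices by increasing value of $f$.

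The function $f$ is non-negative and is affine on the closure of each cell. Its minimum on a non-empty $Q_{A}$ is therefore attained at a vertex. Since $f$ is convex, $\gamma$ is the first vertex in $Q_{A}$ if and only if $A \subseteq A_{\gamma}$ and $\gamma$ is a \emph{local} minimum of $f$ on $Q_{A}$.

Near $\gamma$, the functions $\ell_{j}$ with $j \in F_{\gamma}$ are affine coordinates, and the other $\ell_{i}$ have constant sign. So there are constants $s_{j}$ such that, near $\gamma$,
\begin{equation}\label{local}
f = f(\gamma) + \sum_{j \in F_{\gamma}} \bigl( c_{j} |\ell_{j}| + s_{j} \ell_{j} \bigr).
\end{equation}
Put $D_{\gamma} = \{ (j,+) \mid s_{j} > c_{j} \} \cup \{ (j,-) \mid s_{j} < -c_{j} \}$. If $(j, \pm) \in D_{\gamma}$, then the $j$th summand is negative exactly outside $H_{j,\pm}$. If neither $(j,+)$ nor $(j,-)$ lies in $D_{\gamma}$, it is never negative. For $A \subseteq A_{\gamma}$, the set $Q_{A}$ is defined near $\gamma$ by sign conditions on the separate coordinates $\ell_{j}$. Hence $\gamma$ is a local minimum on $Q_{A}$ if and only if $D_{\gamma} \subseteq A$.
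\end{proof}

For a vertex $\gamma$ and $g \in G_{\gamma}$, define
\[
w(\gamma, g) = \sum_{h \in A_{\gamma}} g_{h} + \# \{ h \in D_{\gamma} \mid g_{h} = 0 \}.
\]
This is an integer, since the first term is the sum of the last $n$ coordinates of a point of $\Lambda$.

\begin{proposition}\label{betti}
Let $Y$ be $X_{\mathcal{H}}$ or $\mathcal{M}_{\mathcal{H}}$. For every $i$, the dimension of $H^{i}_{\orb}(Y)$ is the number of pairs $(\gamma, g)$ with $2 w(\gamma, g) = i$.
\end{proposition}

\begin{proof}
For $i \notin F_{\gamma}$, write $b_{i} = \sum_{j \in F_{\gamma}} \lambda_{ij} b_{j}$. The equations of $\mathcal{M}_{\mathcal{H}}$ in the chart $U_{\gamma}$ are
\[
m_{i} = \sum_{j \in F_{\gamma}} \lambda_{ij} \, x_{j,+} x_{j,-} \qquad (i \notin F_{\gamma}).
\]
Each $m_{i}$ on the left is a $G_{\gamma}$-invariant coordinate, and the equations simply eliminate these coordinates. Thus $Y \cap U_{\gamma} = V/G_{\gamma}$, where $V$ is $\mathbb{C}^{A_{\gamma}}$ or $\mathbb{C}^{F_{\gamma} \times \{+,-\}}$. In both cases the $x_{h}$ with $h \in D_{\gamma}$ are among the coordinates of $V$, and $g$ acts on $V$ with age $\sum_{h \in A_{\gamma}} g_{h}$.

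An orbit $O_{A}$ lies in $U_{\gamma}$ if and only if $\gamma \in Q_{A}$. By Lemma \ref{order}, the points of $U_{\gamma}$ lying in no earlier chart are therefore those with $x_{h} = 0$ for all $h \in D_{\gamma}$. The part of $I(Y)$ over these points is the disjoint union, over $g \in G_{\gamma}$, of the sets
\[
S_{\gamma, g} = \{ x \in V^{g} \mid x_{h} = 0 \text{ for all } h \in D_{\gamma} \} / G_{\gamma}.
\]
Each $S_{\gamma,g}$ lies in a single component $Z$ of $I(Y)$. Its codimension in $Z$ is the number of $h \in D_{\gamma}$ with $g_{h} = 0$, so
\begin{equation}\label{degree}
\age(Z) + \dim Z - \dim S_{\gamma, g} = w(\gamma, g).
\end{equation}

As $S_{\gamma,g}$ is the quotient of a complex vector space by a finite linear group, $H^{*}_{c}(S_{\gamma,g})$ is one-dimensional and lies in degree $2 \dim S_{\gamma,g}$. Filter $Z$ by the open subsets lying over the first chart, the first two charts, and so on. The successive differences are disjoint unions of sets $S_{\gamma,g}$. By induction, all terms of odd degree vanish in the resulting long exact sequences of compactly supported cohomology. Hence each $S_{\gamma,g} \subseteq Z$ contributes one dimension to $H^{*}_{c}(Z)$, in degree $2 \dim S_{\gamma,g}$, and these account for all of $H^{*}_{c}(Z)$. Poincar\'e duality for the connected complex orbifold $Z$ gives $H^{k}(Z) \cong H_{c}^{2 \dim Z - k}(Z)^{*}$ \cite{Satake}. By \eqref{degree}, $S_{\gamma,g}$ contributes to $H^{*}_{\orb}(Y)$ in degree $2 w(\gamma, g)$.
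\end{proof}

\begin{rem}\label{fan}
The assertion that the feasible sets define a fan with support $\sigma$ amounts to the following: every $v \in \sigma$ has a unique expression $v = \sum_{h \in E} y_{h} v_{h}$ with $y \geq 0$ and with feasible support $\{ h \mid y_{h} > 0 \}$. Here is the usual argument.

Write $v = (\nu, \mu) \in N_{\mathbb{R}} \times \mathbb{R}^{n}$. Setting $\xi_{i} = y_{i,-}$ identifies the non-negative expressions for $v$ with the points $\xi \in K = \prod_{i} [0, \mu_{i}]$ satisfying $\sum \xi_{i} b_{i} = \nu$. Maximize $\sum r_{i} \xi_{i}$ over these points. The Lagrangian of this linear program is $\langle u, \nu \rangle - \sum \xi_{i} \ell_{i}(u)$. For fixed $u$, a point $\xi$ maximizes it on $K$ exactly when $u \in H_{h}$ for all $h$ in the support of $y$. So every expression with feasible support is optimal, and by linear programming duality a single $u$ works for all optimal expressions. These are then all supported in one set $A_{\gamma}$, and linear independence shows that there is only one.
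\end{rem}

\section{Lattice Points in Lawrence Polytopes}\label{points}

We now apply Lemma \ref{order} to the cone $\sigma$. Together with Proposition \ref{betti}, the next statement proves Theorem \ref{main}.

\begin{proposition}\label{count}
We have $\delta_{\mathcal{B}}(t) = \sum_{\gamma} \sum_{g \in G_{\gamma}} t^{w(\gamma, g)}$.
\end{proposition}

\begin{proof}
Each $v \in \sigma$ is uniquely $\sum y_{h} v_{h}$ with $y \geq 0$ and with feasible support $A$, and it lies in $mP_{\mathcal{B}}$ for $m = \sum y_{h}$. Assign $v$ to the first vertex in $Q_{A}$. By Lemma \ref{order}, the points assigned to $\gamma$ form the half-open cone
\[
\Bigl\{ \sum_{h \in A_{\gamma}} y_{h} v_{h} \Bigm| y_{h} \geq 0 \text{ for all } h, \text{ and } y_{h} > 0 \text{ for } h \in D_{\gamma} \Bigr\}.
\]
To list the lattice points of this cone in a class $g \in G_{\gamma}$, we let each $y_{h}$ run independently over $g_{h} + \mathbb{Z}_{\geq 0}$, omitting the value $0$ when $h \in D_{\gamma}$. The least values of the $y_{h}$ add up to $w(\gamma, g)$. So these points contribute $t^{w(\gamma,g)}/(1 - t)^{n + d}$ to $\sum_{m} \#(mP_{\mathcal{B}} \cap \Lambda) t^{m}$.
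\end{proof}

It remains to group these terms so as to obtain the explicit formulas.

\begin{proof}[Proof of Theorem \ref{formula}]
By construction, $D_{\gamma}$ contains at most one of $(j,+)$ and $(j,-)$. Let $J_{\gamma} \subseteq F_{\gamma}$ be the set of $j$ for which it contains one. By \eqref{local}, $f$ decreases along exactly one of the two edges from $\gamma$ that leave $H_{j}$ if $j \in J_{\gamma}$, and along neither if $j \in F_{\gamma} \smallsetminus J_{\gamma}$.

Consider a point $\sum_{h \in A_{\gamma}} g_{h} v_{h}$ with $0 \leq g_{h} < 1$. Its last $n$ coordinates are integers exactly when, for some $F \subseteq F_{\gamma}$, we have $(g_{j,-}, g_{j,+}) = (\alpha_{j}, 1 - \alpha_{j})$ with $0 < \alpha_{j} < 1$ for $j \in F$, and all other $g_{h}$ vanish. Its component in $N_{\mathbb{R}}$ is then $\sum_{j \in F} \alpha_{j} b_{j}$. Thus, as in \cite{JTNote, StaLawrence}, the elements of $G_{\gamma}$ correspond to the lattice points of the sets $\BOX(F)$ with $F \subseteq F_{\gamma}$. Under this correspondence $w(\gamma, g) = |F| + |J_{\gamma} \smallsetminus F|$, so Proposition \ref{count} becomes
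\[
\delta_{\mathcal{B}}(t) = \sum_{F} \#(\BOX(F) \cap N) \, t^{|F|} \sum_{\gamma \in H_{F}} t^{|J_{\gamma} \smallsetminus F|}.
\]
We show that the inner sum equals both $h_{F}(t)$ and $h_{F}^{\bd}(t)$.

For $h_{F}$, sort the independent sets $I \supseteq F$ by the \emph{first} vertex $\gamma$ of $H_{I}$. By Lemma \ref{order} with $A = I \times \{+,-\}$, the sets belonging to $\gamma \in H_{F}$ are those with $F \cup J_{\gamma} \subseteq I \subseteq F_{\gamma}$. By the binomial theorem they contribute $t^{|J_{\gamma} \smallsetminus F|}$ to $h_{F}(t)$.

For $h_{F}^{\bd}$, sort the bounded cells in $H_{F}$ by their \emph{last} vertex. A cell having $\gamma$ as a vertex is bounded with last vertex $\gamma$ if and only if $f$ decreases along all of its edges at $\gamma$. Indeed, this condition forces $f \leq f(\gamma)$ on the closure of the cell, where $f$ is affine, and the sublevel sets of $f$ are bounded. Conversely, every edge at the last vertex of a bounded cell leads to an earlier vertex. Since $\mathcal{H}$ is simple, such cells in $H_{F}$ correspond to the subsets of $J_{\gamma} \smallsetminus F$, a subset of size $k$ giving a cell of dimension $k$. They contribute $(1 + (t - 1))^{|J_{\gamma} \smallsetminus F|} = t^{|J_{\gamma} \smallsetminus F|}$ to $h_{F}^{\bd}(t)$.

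This proves the two formulas. The definitions show that $h_{F} = h^{\bd}_{F}$ has constant term $1$, has degree at most $d - |F|$ with $R_{F}$ as the coefficient of $t^{d - |F|}$, and takes the value $V_{F}$ at $t = 1$. The coefficient of $t$ in $h_{\emptyset}$ is $n - d$, and $\BOX(\{i\})$ has $a_{i} - 1$ lattice points. The remaining assertions follow, because $\delta_{\mathcal{B}}(1)/(n + d - 1)!$ is the leading coefficient of the Ehrhart polynomial, which is the volume of $P_{\mathcal{B}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
Roger Bielawski and Andrew~S. Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem{BCS}
Lev~A. Borisov, Linda Chen, and Gregory~G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem{BS}
Petter Br\"and\'en and Liam Solus, \emph{Symmetric decompositions and real-rootedness}, arXiv:1808.04141.

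\bibitem{CR}
Weimin Chen and Yongbin Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004), 1--31.

\bibitem{Dall}
Aaron Dall, \emph{Matroids: $h$-vectors, zonotopes, and Lawrence polytopes}, Ph.D. thesis, Universitat Polit\`ecnica de Catalunya, 2015.

\bibitem{Fulton}
William Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies, vol. 131, Princeton University Press, 1993.

\bibitem{GH}
Rebecca~F. Goldin and Megumi Harada, \emph{Orbifold cohomology of hypertoric varieties}, arXiv:math/0607421.

\bibitem{HP}
Megumi Harada and Nicholas Proudfoot, \emph{Properties of the residual circle action on a hypertoric variety}, Pacific J. Math. \textbf{214} (2004), 263--284.

\bibitem{HS}
Tam\'as Hausel and Bernd Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

\bibitem{JTNote}
Yunfeng Jiang and Hsian-Hua Tseng, \emph{Note on orbifold Chow ring of semi-projective toric Deligne-Mumford stacks}, arXiv:math/0606322.

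\bibitem{JTOrbifold}
Yunfeng Jiang and Hsian-Hua Tseng, \emph{The orbifold Chow ring of hypertoric Deligne-Mumford stacks}, arXiv:math/0512199.

\bibitem{KV}
Matthias K\"oppe and Sven Verdoolaege, \emph{Computing parametric rational generating functions with a primal Barvinok algorithm}, Electron. J. Combin. \textbf{15} (2008), R16.

\bibitem{Satake}
Ichir\^o Satake, \emph{On a generalization of the notion of manifold}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 359--363.

\bibitem{Stanley}
Richard~P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

\bibitem{StaLawrence}
Alan Stapledon, \emph{Ehrhart theory for Lawrence polytopes and orbifold cohomology of hypertoric varieties}, arXiv:0806.4669.

\bibitem{StaWeighted}
Alan Stapledon, \emph{Weighted Ehrhart theory and orbifold cohomology}, Adv. Math. \textbf{219} (2008), 63--88.

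\bibitem{Zas}
Thomas Zaslavsky, \emph{Facing up to arrangements: face-count formulas for partitions of space by hyperplanes}, Mem. Amer. Math. Soc. \textbf{1} (1975), no.~154.

\end{thebibliography}

\end{document}
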